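\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbC}{\mathbb C}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbN}{\mathbb N}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbT}{\mathbb T}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\mfm}{\mathfrak m}
\newcommand{\one}{\mathbf 1}
\newcommand{\bj}{\mathbf j}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
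\newcommand{\rmd}{\mathrm d}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}

\title[Complex mobility: optimal moments and zero frequency]{The complex mobility matrix of the random conductance model on $\bbT^d_N$: optimal moment condition and zero frequency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the infinite-volume limit of the complex mobility matrix $\sigma_N^\xi(\omega)$ of a random walk among periodized stationary ergodic conductances. Faggionato and Salvi proved almost sure convergence at fixed $\omega>0$ for positive finite-range conductances with finite second moment. We show that a first moment is enough, and that no weaker moment condition is. Conductances may vanish, jumps may be unbounded, and the convergence is uniform away from $\omega=0$. For positive finite-range conductances with invertible diffusion matrix we obtain convergence in mean, uniformly on the whole frequency axis, with no inverse moment. Counterexamples show that invertibility cannot be dropped here and that almost sure convergence can fail. For positive i.i.d.\ nearest-neighbour conductances we prove almost sure convergence, locally uniformly on the whole axis, with no moment assumption at all.
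\end{abstract}

\maketitle

\section{Introduction}

A weak field $\e\cos(\omega t)v$ applied to a conducting medium produces, to first order in $\e$, the current $\e\,\Re({\rm e}^{i\omega t}\sigma(\omega)v)$. The matrix $\sigma(\omega)$ is called the complex mobility, or AC conductivity. In disordered media its low-frequency behaviour is of particular interest (cf.~\cite{DS}). One therefore wants to know whether the mobility of a large sample has a limit, and also whether this limit is uniform as $\omega\to0$.

For a random walk among conductances on the torus $\bbT^d_N=\bbZ^d/N\bbZ^d$, the mobility was computed by Faggionato and Silvestri \cite{FSi}. Faggionato and Salvi \cite{FS} considered conductances obtained by periodizing a stationary ergodic environment $\xi$. Using 2-scale convergence, they proved that the resulting matrix $\sigma^\xi_N(\omega)$ converges almost surely for each $\omega>0$, provided the conductances are positive, of finite range and square integrable. They point to the weakening of this moment assumption as a direction for further work.

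At $\omega=0$ the mobility is the diffusion matrix. Its approximation by periodization was established for uniformly elliptic conductances by Caputo and Ioffe \cite{CI} in the i.i.d.\ case and by Owhadi \cite{O} in the ergodic case. Neukamm, Sch\"affner and Schl\"omerkemper \cite[Theorem~3.1, Lemma~3.2]{NSS} proved almost sure $\Gamma$-convergence, and convergence of the expected periodic cell formula, when both the conductances and their inverses are integrable. For mixed Dirichlet--Neumann boundary conditions, Faggionato \cite{F} needs no inverse moment.

We show that the theorem of \cite{FS} holds under a first moment condition alone, uniformly in $|\omega|\ge\delta$ (Theorem~\ref{t1}). It is natural to expect that the restriction $|\omega|\geq\delta$ can be removed. This turns out to be false, even for bounded positive conductances (Theorem~\ref{t4}). What remains true, with no inverse moment, is uniform convergence on $\bbR$ in mean whenever the limiting diffusion matrix is invertible (Theorem~\ref{t2}). For positive i.i.d.\ conductances neither large nor small values are an obstruction, whatever their law (Theorem~\ref{t3}).

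Let us comment on the proofs. The mobility is a Stieltjes-type transform of a spectral measure, so for $\omega\ne0$ it suffices to treat the case where $i\omega$ is replaced by a positive number. There a primal and a dual variational principle give matching bounds. Spectral measures were used in a related way in \cite[Section~4.4]{CI}, and duality in \cite{O}. Zero frequency is harder. Without inverse moments the energy does not control the gradient in $L^1$, and periodization glues together two faces of the box that need not match. We recover compactness from stationary divergence-free fluxes, by means of Allard's strong constancy lemma \cite{Al} from geometric measure theory (see also \cite{DR}). We then show that, with high probability, such a flux can be carried across the glued faces. In the i.i.d.\ case we also use disjoint crossings, as in \cite{GK}, and subcritical clusters of large conductances, in the spirit of \cite{BD}. The counterexamples are built from barriers at many scales, a device used for a different purpose in \cite{BBT}.

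\medskip
\noindent{\bf Outline of the paper}. Section~\ref{s2} contains the model and the results, and Section~\ref{s3} some preliminaries. Theorem~\ref{t1} is proved in Section~\ref{s4}, Theorem~\ref{t2} in Sections~\ref{s5} and~\ref{s6}, Theorem~\ref{t3} in Section~\ref{s7} and Theorem~\ref{t4} in Section~\ref{s8}. Appendix~\ref{app} proves the version of Allard's lemma that we need.

\section{Model and main results}\label{s2}

Let $(\tau_x)_{x\in\bbZ^d}$ be an ergodic measure-preserving action on a probability space $(\Omega,\mathcal F,\bbP)$. Let $\cN=\cN_*\sqcup(-\cN_*)$ be a subset of $\bbZ^d\setminus\{0\}$, possibly infinite. The conductances $c_{x,y}(\xi)=c_{y,x}(\xi)\in[0,\infty)$ are measurable, vanish unless $y-x\in\cN$, and satisfy $c_{x+z,y+z}(\xi)=c_{x,y}(\tau_z\xi)$. The nearest-neighbour case is $\cN_*=\{e_1,\dots,e_d\}$. We will refer to two conditions:
\begin{itemize}
\item[(M)] $\sum_{z\in\cN_*}|z|^2\,\bbE[c_{0,z}]<\infty$;
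\item[(P)] $\cN$ is finite and generates $\bbZ^d$, and $c_{0,z}>0$ a.s.\ for all $z\in\cN$.
\end{itemize}
The hypotheses of \cite{FS} are (P), $\bbE[c_{0,z}^2]<\infty$ and separability of $L^2(\bbP)$.

Set $\Lambda_N:=\{0,\dots,N-1\}^d$. We identify functions on $\bbT^d_N$ with $N\bbZ^d$-periodic functions, and write $\mfm_N$ for the uniform distribution on $\bbT^d_N$. For $x\in\bbZ^d$ and $z\in\cN_*$, the periodized conductance is $c^{(N)}_{x,x+z}=c^{(N)}_{x+z,x}:=c_{x',x'+z}$, where $x'\in\Lambda_N$ is congruent to $x$. Put
\[
\cL_Nf(x):=\sum_{z\in\cN}c^{(N)}_{x,x+z}\big(f(x+z)-f(x)\big),\qquad
\gamma_N(x):=\sum_{z\in\cN}c^{(N)}_{x,x+z}\,z .
\]
For $\omega\in\bbR\setminus\{0\}$ the \emph{complex mobility matrix} is the symmetric matrix
\begin{equation}\label{defN}
\sigma^\xi_N(\omega)_{j,k}:=\sum_{z\in\cN}\mfm_N\big[c^{(N)}_{\cdot,\cdot+z}\big]z_jz_k-2\big\la\gamma_{N,j},(i\omega-\cL_N)^{-1}\gamma_{N,k}\big\ra_{L^2(\mfm_N)} .
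\end{equation}
Under (P) and for large $N$, this matrix gives the linear response of the mean velocity of the walk \cite[Theorem~5.3]{FSi}. In general we take \eqref{defN} as a definition. We set $\sigma_N^\xi(0):=\lim_{\omega\to0}\sigma^\xi_N(\omega)$, which exists by \eqref{FN} below and is the diffusion matrix of the periodized walk.

To describe the limit, write $\nabla g(\xi,z):=g(\tau_z\xi)-g(\xi)$. For $a\in\bbR^d$ and $\lambda\ge0$ let
\begin{equation}\label{defF}
F_a(\lambda):=\inf_{g\in L^2(\bbP)}\Big\{\lambda\,\bbE[g^2]+\sum_{z\in\cN_*}\bbE\big[c_{0,z}\,(a\cdot z+\nabla g(\cdot,z))^2\big]\Big\},
\end{equation}
where, as in the rest of the paper, functions are real. We will see that, in the settings below, $F_a$ is finite and extends analytically from $(0,\infty)$ to $\bbC\setminus(-\infty,0]$. It is quadratic in $a$, and we define the symmetric matrix $\sigma(\omega)$ by
\[
a\cdot\sigma(\omega)a:=2F_a(i\omega),\qquad a\in\bbR^d,\ \omega\in\bbR .
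\]
Thus $\sigma(0)$ is the usual effective diffusion matrix. Under the hypotheses of \cite{FS}, $\sigma(\omega)$ is the limit found there (Remark~\ref{same}).

\begin{Theorem}\label{t1}
Assume {\rm(M)}. Then, for $\bbP$--a.a.\ $\xi$ and all $\delta>0$,
\[
\lim_{N\to\infty}\ \sup_{|\omega|\ge\delta}\big|\sigma^\xi_N(\omega)-\sigma(\omega)\big|=0 .
\]
\end{Theorem}

\begin{Theorem}\label{t2}
Assume {\rm(M)} and {\rm(P)}, and let $\Delta_N:=\sup_{\omega\in\bbR}|\sigma^\xi_N(\omega)-\sigma(\omega)|$.
\begin{itemize}
\item[(i)] If $\sigma(0)$ is invertible, then $\bbE[\Delta_N]\to0$.
\item[(ii)] If $\sigma(0)=0$, or if $\bbE[1/c_{0,z}]<\infty$ for all $z\in\cN$, then $\Delta_N\to0$ a.s.
\end{itemize}
\end{Theorem}

If the law of the conductances is invariant under permutations and reflections of the coordinates, then $\sigma(0)$ is a multiple of the identity. In that case (M) and (P) alone give $\Delta_N\to0$ in probability. The zero-frequency part of (ii) is close to the results of \cite{NSS}. We include it because Theorem~\ref{t4} shows that its exponent is optimal.

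\begin{Theorem}\label{t3}
Let $d\ge2$ and let the conductances be nearest-neighbour and i.i.d., with an arbitrary law on $(0,\infty)$. Then, for $\bbP$--a.a.\ $\xi$, $\sigma^\xi_N(\omega)\to\sigma(\omega)$ uniformly on compact subsets of $\bbR$.
\end{Theorem}

\begin{Theorem}\label{t4}
Let $d\ge2$. Each of the following occurs for some stationary ergodic field of positive nearest-neighbour conductances.
\begin{itemize}
\item[(i)] $c_{0,e_1}$ has any prescribed law on $(0,\infty)$ with infinite mean, $c_{0,e_j}=1$ for $j\ge2$, and a.s.\ $\sigma^\xi_N(\omega)_{1,1}\to\infty$ for all $\omega$.
\item[(ii)] $c_{0,e_j}\le1$, $\bbE[c_{0,e_j}^{-s}]<\infty$ for all $s<1$, and $\sigma(0)$ is invertible, but $\liminf_N\sigma^\xi_N(0)_{1,1}=0$ with probability at least $1/4$.
\item[(iii)] $c_{0,e_j}\le1$ and $\sigma(0)_{1,1}>0$, but $\sigma^\xi_{N_k}(0)_{1,1}\to0$ a.s.\ along a deterministic sequence $N_k\to\infty$.
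\end{itemize}
\end{Theorem}

By (i), no weaker moment condition can replace (M). By (ii), convergence in Theorem~\ref{t2}(i) need not be almost sure. By (iii), invertibility cannot be omitted there. We do not treat $\omega=0$ when (P) fails, and we give no rates.

\section{Preliminary results}\label{s3}

Once $\xi$ is fixed, we write $g(x):=g(\tau_x\xi)$ and $J(x,z):=J(\tau_x\xi,z)$ for functions $g$ on $\Omega$ and $J$ on $\Omega\times\cN_*$. In particular $c(x,z):=c_{x,x+z}(\xi)$. For $f:\bbZ^d\to\bbR$ we put $\nabla f(x,z):=f(x+z)-f(x)$. Let $\Lambda:=(0,1)^d$ and $\bar f(y):=f(\lfloor Ny\rfloor)$. The gradient on $\bbR^d$ is denoted by $D$.

\subsection{Ergodic averages}
We use the ergodic theorem in the following form: if $g\in L^1(\bbP)$, then a.s.\ the functions $y\mapsto g(\lfloor Ny\rfloor)$ are uniformly integrable on $\Lambda$ and converge weakly in $L^1(\Lambda)$ to $\bbE[g]$. This follows from the usual statement for boxes, applied to $g$ and to $|g|\one_{\{|g|>n\}}$. In particular, sets of $o(N^d)$ sites do not contribute to averages of $g$ over $\Lambda_N$. We apply the theorem to countably many functions only, and discard the corresponding null sets without further mention.

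\subsection{Variational and spectral formulas}

\begin{Lemma}\label{hilbert}
Let $B$ be a closed densely defined operator between real Hilbert spaces, $u$ a vector in the target space and $\mu$ the spectral measure of $BB^*$ at $u$. For $\lambda>0$,
\[
\min_{g}\big\{\lambda\|g\|^2+\|u+Bg\|^2\big\}
=\max_{b}\big\{2\la b,u\ra-\|b\|^2-\lambda^{-1}\|B^*b\|^2\big\}
=\int\frac{\lambda}{\lambda+s}\,\mu(\rmd s),
\]
where $g$ and $b$ range over the domains of $B$ and $B^*$. If $u$ is in the domain of $B^*$, the integral equals $\|u\|^2-\la B^*u,(\lambda+B^*B)^{-1}B^*u\ra$ for all $\lambda\in\bbC\setminus(-\infty,0]$.
\end{Lemma}
\begin{proof}
The first expression in braces minus the second equals $\|u+Bg-b\|^2+\lambda\|g+\lambda^{-1}B^*b\|^2$. This vanishes for $b=\lambda(\lambda+BB^*)^{-1}u$ and $g=-\lambda^{-1}B^*b$, and the common value is then $\la b,u\ra$. The last claim follows for $\lambda>0$ by expanding $\|u+Bg\|^2$ and minimizing, and in general by analyticity.
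\end{proof}

Let $E_N:=\Lambda_N\times\cN_*$ be the set of edges of the torus. Let $\cH_N$ be the $L^2$ space on $E_N$ with weights $N^{-d}c(x,z)$, and set $u_a(\cdot,z):=a\cdot z$. We write $\|\cdot\|_N$ for the norm of both $\cH_N$ and $L^2(\mfm_N)$. The operator $\nabla:L^2(\mfm_N)\to\cH_N$ satisfies $\nabla^*\nabla=-\cL_N$ and $\nabla^*u_a=-a\cdot\gamma_N$. By Lemma~\ref{hilbert} and \eqref{defN}, there is a measure $\mu_{N,a}$ on $[0,\infty)$, of mass $\|u_a\|_N^2$, such that
\begin{equation}\label{FN}
a\cdot\sigma_N^\xi(\omega)a=2F_{N,a}(i\omega),\qquad F_{N,a}(\lambda):=\int\frac\lambda{\lambda+s}\,\mu_{N,a}(\rmd s),
\end{equation}
where $F_{N,a}(0):=\mu_{N,a}(\{0\})$. Moreover
\begin{equation}\label{varN}
F_{N,a}(\lambda)=\min_{f:\,\bbT^d_N\to\bbR}\big\{\lambda\|f\|_N^2+\|u_a+\nabla f\|_N^2\big\},\qquad\lambda\ge0 ,
\end{equation}
the case $\lambda=0$ following from $\lambda\downarrow0$. By polarization it is enough to prove our limit theorems for $a\cdot\sigma_N^\xi a$, with $a$ in a finite set. We fix $a$ and often write $F_N,F$ for $F_{N,a},F_a$. We also put $F_N(\infty):=\|u_a\|_N^2$ and $F(\infty):=\sup_{\lambda>0}F(\lambda)$.

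\begin{Lemma}\label{vitali}
Suppose that, for a given $\xi$ and along some sequence of $N$'s, $F_N(\lambda)\to F(\lambda)<\infty$ for all rational $\lambda>0$. Then the following hold along this sequence.
\begin{itemize}
\item[(a)] $F$ extends analytically to $\bbC\setminus(-\infty,0]$, and $F_N\to F$ locally uniformly there. Also $\limsup_NF_N(0)\le F(0)$.
\item[(b)] If $F_N(0)\to F(0)$, then $F_N(i\omega)\to F(i\omega)$ uniformly in $|\omega|\le1$.
\item[(c)] If $F_N(\infty)\to F(\infty)<\infty$, then $F_N(i\omega)\to F(i\omega)$ uniformly in $|\omega|\ge1$.
\end{itemize}
\end{Lemma}
\begin{proof}
On compact subsets of $\bbC\setminus(-\infty,0]$ we have $|F_N|\le CF_N(1)$, so Vitali's theorem applies. The limit coincides with $F$ on $(0,\infty)$, because $F$ is concave and hence continuous there. By \eqref{defF}, $F(\lambda)\downarrow F(0)$ as $\lambda\downarrow0$. Since $F_N(0)\le F_N(\lambda)$, (a) follows.

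From $\sqrt2\,|i\omega+s|\ge|\omega|+s$ we get
\begin{align*}
|F_N(i\omega)-F_N(0)|&\le\sqrt2\,\big(F_N(|\omega|)-F_N(0)\big),\\
|F_N(\infty)-F_N(i\omega)|&\le\sqrt2\,\big(F_N(\infty)-F_N(|\omega|)\big).
\end{align*}
In case (b) the first inequality passes to the limit. As $F_N$ is nondecreasing on $[0,\infty)$,
\[
\limsup_N\sup_{|\omega|\le\delta}|F_N(i\omega)-F(i\omega)|\le2\sqrt2\,\big(F(\delta)-F(0)\big).
\]
Together with (a), this gives (b). The second inequality gives (c) in the same way.
\end{proof}

Let $\cH:=L^2(\Omega\times\cN_*,\nu)$, where $\nu(\rmd\xi,z):=c_{0,z}(\xi)\bbP(\rmd\xi)$, and let $\cD:=\{g\in L^2(\bbP):\nabla g\in\cH\}$. If $g_n$ is the truncation of $g\in\cD$ at $\pm n$, then $|\nabla(g-g_n)|\le|\nabla g|$. By dominated convergence, the bounded elements of $\cD$ are therefore dense in $\cD$ for the graph norm (cf.~\cite[Appendix~A]{FS}). Under (M) we have $u_a\in\cH$, and $\cD$ contains all bounded functions.

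\subsection{Fluxes}
In this subsection we assume (P). We write $A:=\sigma(0)/2$, so that $a\cdot Aa=F_a(0)$.

\begin{Definition}
A \emph{flux} is a function $J:\Omega\times\cN_*\to\bbR$ such that $J(\cdot,z)\in L^1(\bbP)$ for all $z$,
\[
\cE(J):=\sum_{z\in\cN_*}\bbE\Big[\frac{J(\cdot,z)^2}{c_{0,z}}\Big]<\infty,\qquad
\sum_{z\in\cN_*}\big(J(\xi,z)-J(\tau_{-z}\xi,z)\big)=0\quad\text{a.s.}
\]
Its \emph{mean} is $m(J):=\sum_{z\in\cN_*}\bbE[J(\cdot,z)]\,z$.
\end{Definition}

A flux sums to zero against the gradient of any finitely supported function. Hence, for $\eta,v:\bbZ^d\to\bbR$ with one of them finitely supported,
\begin{equation}\label{parts}
\sum_{x,z}J(x,z)\,\eta(x+z)\nabla v(x,z)=-\sum_{x,z}J(x,z)\,v(x)\nabla\eta(x,z).
\end{equation}
Here and below, unrestricted sums run over $x\in\bbZ^d$ and $z\in\cN_*$.

\begin{Lemma}\label{thomson}
Assume {\rm(M)} and {\rm(P)}. Every flux satisfies $(a\cdot m(J))^2\le\cE(J)\,a\cdot Aa$. For each $a$ there is a flux $J_a$ with $m(J_a)=Aa$ and $\cE(J_a)=a\cdot Aa$.
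\end{Lemma}
\begin{proof}
For bounded $g$ we have $a\cdot m(J)=\sum_z\bbE[J(\cdot,z)(a\cdot z+\nabla g(\cdot,z))]$, so the Cauchy--Schwarz inequality gives the first claim. Let $b_a$ be the orthogonal projection of $u_a$ onto $(\nabla\cD)^\perp$. Then $a'\cdot Aa=\la b_{a'},b_a\ra=\la u_{a'},b_a\ra$ for all $a'$. The field $J_a:=c\,b_a$ is integrable by Cauchy--Schwarz. It is divergence free because $b_a\perp\nabla g$ for all bounded $g$.
\end{proof}

\section{Proof of Theorem~\ref{t1}}\label{s4}

By Lemma~\ref{vitali} it is enough to show that, a.s., $F_N(\infty)\to F(\infty)<\infty$ and
\begin{equation}\label{real}
F_N(\lambda)\to F(\lambda)\qquad\text{for all rational }\lambda>0 .
\end{equation}

Let $\cC$ be the set of bounded functions $b$ on $\Omega\times\cN_*$ such that $cb$ is bounded and $b(\cdot,z)=0$ for all but finitely many $z$. It is dense in $\cH$. For $b\in\cC$ define the bounded function
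\[
Sb(\xi):=\sum_{z\in\cN_*}\big((cb)(\tau_{-z}\xi,z)-(cb)(\xi,z)\big).
\]
By stationarity, $\bbE[g\,Sb]=\int b\,\nabla g\,\rmd\nu$ for every $g\in L^2(\bbP)$. The right-hand side is $\cH$-continuous in $b\in\cC$ if and only if $\nabla g\in\cH$. Hence $S^*$ is exactly $\nabla$ with domain $\cD$. So $\nabla$ is closed and $\nabla^*=S^{**}$, that is, $\cC$ is a core for $\nabla^*$.

We can now apply Lemma~\ref{hilbert} to $F(\lambda)$, with $g$ restricted to bounded functions and $b$ restricted to $\cC$. In particular $F(\infty)=\|u_a\|^2$, which is the limit of $F_N(\infty)$ by the ergodic theorem.

\smallskip
\emph{Upper bound.} Let $g$ be bounded, and let $f_N$ be the periodic function equal to $g(x)$ on $\Lambda_N$. If $(x,z)\in E_N$ and $x+z\in\Lambda_N$, then $\nabla f_N(x,z)=\nabla g(x,z)$. The other edges contribute to $\|u_a+\nabla f_N\|^2_N$ at most
\[
CN^{-d}\sum_{x\in\Lambda_N}\ \sum_{z:\,x+z\notin\Lambda_N}|z|^2c(x,z).
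\]
The terms with $|z|\le R$ involve only $O(N^{d-1})$ sites $x$. The limit superior of this expression is therefore at most $C\sum_{|z|>R}|z|^2\bbE[c_{0,z}]$ for every $R$, hence zero. By \eqref{varN}, $\limsup_NF_N(\lambda)\le\lambda\|g\|^2+\|u_a+\nabla g\|^2$.

\smallskip
\emph{Lower bound.} Let $b\in\cC$, and let $b_N$ be the restriction of $b(x,z)$ to $E_N$. The function $\nabla^*b_N$ is bounded uniformly in $N$, and it equals $Sb(x)$ except at $O(N^{d-1})$ sites. The dual formula on the torus and the ergodic theorem give
\[
\liminf_NF_N(\lambda)\ge2\la b,u_a\ra-\|b\|^2-\lambda^{-1}\|Sb\|^2 .
\]

Letting $g$ and $b$ run along optimizing sequences, we obtain \eqref{real}.\qed

\begin{Remark}\label{same}
Under the hypotheses of \cite{FS}, the generator $\mathbb L$ used there is $-\nabla^*\nabla$. The local drift $\gamma=\sum_{z\in\cN}c_{0,z}z$ is square integrable, and $\nabla^*u_a=-a\cdot\gamma$. Lemma~\ref{hilbert} then gives
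\[
a\cdot\sigma(\omega)a=\sum_{z\in\cN}\bbE[c_{0,z}](a\cdot z)^2-2\big\la a\cdot\gamma,(i\omega-\mathbb L)^{-1}a\cdot\gamma\big\ra ,
\]
which is the formula of \cite{FS}.
\end{Remark}

\section{Proof of Theorem~\ref{t2} (I): compactness}\label{s5}

In this section and the next we assume (P) and
\begin{itemize}
\item[(S)] for each $j=1,\dots,d$ there is a flux $J^j$ with $m(J^j)=e_j$.
\end{itemize}
We do not assume (M) until Section~\ref{concl}. The statements hold for $\bbP$--a.a.\ $\xi$, and the null set does not depend on the sequence $(v_N)$.

\begin{Definition}
Let $\kappa>0$. A sequence of functions $v_N:\bbT^d_N\to[-1,1]$, indexed by an infinite set of integers, is \emph{$\kappa$-tame} if
\[
\limsup_NN^{-d}\sum_{E_N}c\,\big(N|\nabla v_N|-\kappa\big)_+^2\le\kappa^2 .
\]
It is \emph{tame} if it is $\kappa$-tame for some $\kappa$.
\end{Definition}

We record three properties of a $\kappa$-tame sequence. First, for every flux $J$ and continuous $\varphi$, Cauchy--Schwarz and the ergodic theorem for $|J|$ and $J^2/c$ give
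\begin{equation}\label{T1}
\limsup_NN^{1-d}\sum_{(x,z)\in E_N}\big|J(x,z)\,\varphi(\tfrac{x+z}N)\,\nabla v_N(x,z)\big|\le C_J\,\kappa\,\|\varphi\|_{L^2(\Lambda)} .
\end{equation}
Second,
\begin{equation}\label{T2}
Q_N:=N^{2-d}\sum_{E_N}(c\wedge1)(\nabla v_N)^2\quad\text{is bounded.}
\end{equation}
Third, for $V\subset\Lambda_N$ and $0<\delta\le1$, treating the edges with $c<\delta$ separately we get
\begin{equation}\label{star}
\sum_{V\times\cN_*}|\nabla v_N|\le2\sum_{V\times\cN_*}\one_{\{c<\delta\}}+C\big(|V|\,N^{d-2}Q_N/\delta\big)^{1/2}.
\end{equation}
Taking $V=\Lambda_N$, letting $N\to\infty$ and then $\delta\to0$, we find $\sum_{E_N}|\nabla v_N|=o(N^d)$. Since $\cN$ generates $\bbZ^d$ and $|v_N|\le1$, uniform integrability then yields, for fixed $h\in\bbZ^d$ and $g\in L^1(\bbP)$,
\begin{equation}\label{T3}
\sum_{x\in\Lambda_N}|g(x)|\,|v_N(x+h)-v_N(x)|=o(N^d).
\end{equation}

The next lemma is a form of Allard's strong constancy lemma. It is proved in Appendix~\ref{app}.

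\begin{Lemma}\label{allard}
Let $W_n:\bbR^d\to[-1,1]$ be supported in a fixed bounded set. Suppose that $\partial_jW_n=\dive\Phi^j_n+G^j_n$ for $j=1,\dots,d$, where $\Phi_n^j,G_n^j\in L^1\cap L^2$, $\|\Phi^j_n\|_{L^1}\to0$ and $\sup_n\|G^j_n\|_{L^1}<\infty$. Then $(W_n)$ is relatively compact in $L^1$.
\end{Lemma}

\begin{Proposition}\label{compact}
If $(v_N)$ is tame, then $(\bar v_N)$ is relatively compact in $L^1(\Lambda)$.
\end{Proposition}
\begin{proof}
Fix $\chi\in C_c^\infty(\Lambda)$ with $0\le\chi\le1$, and put $w_N(x):=\chi(x/N)v_N(x)$ for $x\in\bbZ^d$. As $|v_N|\le1$, it suffices to prove relative compactness of $(\bar w_N)$. The periodizations of the $w_N$ form a tame sequence, and $w_N$ is supported at distance of order $N$ from $\bbZ^d\setminus\Lambda_N$. So \eqref{T1} and \eqref{T3} apply to $w=w_N$.

Fix $L\in\bbN$ and let $\rho:=L^{-d}\one_{[0,L)^d}$. For $y\in\bbR^d$ define
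\begin{align*}
W(y)&:=\sum_xw(x)\rho(y-x),\\
M^j(y)&:=\sum_{x,z}J^j(x,z)\,w(x)\,z\int_0^1\rho(y-x-tz)\,\rmd t,\\
G^j(y)&:=\sum_{x,z}J^j(x,z)\,\nabla w(x,z)\,\rho(y-x-z).
\end{align*}
Given a test function $\phi$, let $\eta(x):=\int\rho(y-x)\phi(y)\,\rmd y$. By \eqref{parts},
\[
\int M^j\cdot D\phi=\sum_{x,z}J^j(x,z)\,w(x)\nabla\eta(x,z)=-\int G^j\phi .
\]
Thus $\dive M^j=G^j$, and
\begin{equation}\label{eqW}
\partial_jW=\dive(We_j-M^j)+G^j .
\end{equation}
By \eqref{T1}, $\|G^j\|_{L^1}\le CN^{d-1}$ with $C$ independent of $L$.

We now estimate $\|We_j-M^j\|_{L^1}$. Let $\bj:=\sum_zJ^j(\cdot,z)z$, so that $\bbE[\bj]=e_j$. Since $\|\rho(\cdot-tz)-\rho\|_{L^1}\le C/L$, replacing the integral in $M^j$ by $\rho(y-x)$ costs at most $CN^d/L$. After this replacement, $We_j-M^j$ takes on the cell $x+[0,1)^d$ the value
\[
L^{-d}\sum_{h\in\Lambda_L}\big(e_j-\bj(x-h)\big)\,w(x-h).
\]
By \eqref{T3}, replacing $w(x-h)$ by $w(x)$ costs $o(N^d)$. The ergodic theorem then gives
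\[
\limsup_NN^{-d}\|We_j-M^j\|_{L^1}\le\frac CL+\bbE\Big|e_j-L^{-d}\sum_{h\in\Lambda_L}\bj\circ\tau_{-h}\Big| ,
\]
and the right-hand side vanishes as $L\to\infty$ by the mean ergodic theorem. Also $\|W(N\cdot)-\bar w_N\|_{L^1}\to0$ for fixed $L$, by \eqref{T3}.

Finally let $L=L_N\to\infty$ slowly enough. By \eqref{eqW}, the functions $W(N\cdot)$ satisfy the hypotheses of Lemma~\ref{allard}, with the fields $(We_j-M^j)(N\cdot)$ and $NG^j(N\cdot)$. Their $L^1$ distance from $\bar w_N$ tends to zero.
\end{proof}

\begin{Lemma}\label{limit}
Let $(v_N)$ be $\kappa$-tame, with $\bar v_N\to v$ in $L^1(\Lambda)$. Then $v\in H^1(\Lambda)$ and $\|Dv\|_{L^2}\le C\kappa$. For a given flux $J$ and all $\varphi\in C^\infty_c(\Lambda)$,
\begin{equation}\label{pairing}
N^{1-d}\sum_{(x,z)\in E_N}J(x,z)\,\varphi(\tfrac{x+z}N)\,\nabla v_N(x,z)\longrightarrow-\int_\Lambda v\;m(J)\cdot D\varphi .
\end{equation}
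\end{Lemma}
\begin{proof}
By \eqref{parts} and Taylor's formula, the left-hand side equals
\[
-N^{-d}\sum_{x,z}v_N(x)\,J(x,z)\,z\cdot D\varphi(x/N)+o(1).
\]
The functions $\bar v_N$ are bounded and converge in measure. The rescaled functions $\sum_zJ(\cdot,z)z$ are uniformly integrable and converge weakly to $m(J)$. This proves \eqref{pairing}. Taking $J=J^j$ and using \eqref{T1}, we get $|\int v\,\partial_j\varphi|\le C\kappa\|\varphi\|_{L^2}$.
\end{proof}

Let $f_N$ be a minimizer in \eqref{varN} for $\lambda=0$, normalized to have median zero. Let $T(t):=\max\{-1,\min\{t,1\}\}$. For $K>0$ we have
\begin{equation}\label{trunc}
N\big|\nabla T\big(\tfrac{f_N}{KN}\big)\big|\le K^{-1}\big(|u_a|+|u_a+\nabla f_N|\big).
\end{equation}

\begin{Lemma}\label{tight}
Along any sequence of $N$'s on which $F_N(0)$ is bounded,
\[
\lim_{K\to\infty}\limsup_N\ \mfm_N\big(|f_N|>KN\big)=0 .
\]
\end{Lemma}
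\begin{proof}
Otherwise, along a subsequence, $\mfm_N(|f_N|>K_NN)\ge\e>0$ for some $K_N\to\infty$. By \eqref{trunc}, $v_N:=T(f_N/(K_NN))$ is $\kappa$-tame for every $\kappa>0$. By Proposition~\ref{compact} and Lemma~\ref{limit}, a subsequence of $\bar v_N$ converges in $L^1(\Lambda)$ to a constant. This constant is $0$, because $v_N$ has median zero. But $|\bar v_N|=1$ on a set of measure at least $\e$.
\end{proof}

\section{Proof of Theorem~\ref{t2} (II): crossing the boundary}\label{s6}

A flux restricted to $E_N$ is not divergence free on the torus, since it has sources where opposite faces are glued. The following notion expresses that these sources are negligible. Fix a flux $J$.

\begin{Definition}
An infinite set $I\subset\bbN$ is \emph{good} for $\xi$ if the following holds. For every tame sequence indexed by a subset of $I$ and every $\e>0$, there are weights $\eta_N:E_N\to[0,1]$ such that, along a subsequence,
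\begin{equation}\label{good}
\#\{\eta_N\ne1\}\le\e N^d,\qquad\Big|N^{1-d}\sum_{E_N}\eta_NJ\,\nabla v_N\Big|\le\e .
\end{equation}
\end{Definition}

\begin{Proposition}\label{lower}
If $I$ is good and $J\neq0$, then $\liminf_{N\in I}F_{N,a}(0)\ge(a\cdot m(J))^2/\cE(J)$.
\end{Proposition}
\begin{proof}
Pass to a subsequence along which $F_N(0)$ tends to the limit inferior $\ell$, which we may assume finite. Fix $K,\e>0$. By \eqref{trunc}, $v_N:=T(f_N/(KN))$ is tame. Take $\eta_N$ as in \eqref{good}, put $\tilde f_N:=KNv_N$, and consider
\[
P_N:=N^{-d}\sum_{E_N}\eta_NJ\,(u_a+\nabla\tilde f_N).
\]
By \eqref{good} and uniform integrability of $J$, we have $\limsup_N|P_N-a\cdot m(J)|\le K\e+r(\e)$, where $r(\e)\to0$ as $\e\to0$.

On each edge $\nabla\tilde f_N=t\,\nabla f_N$ for some $t\in[0,1]$. Moreover $t=1$ outside the set $Z$ of edges having an endpoint in $\{|f_N|>KN\}$. Hence $|u_a+\nabla\tilde f_N|\le|u_a+\nabla f_N|+|u_a|\one_Z$, and
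\[
|P_N|\le\Big(N^{-d}\sum_{E_N}\frac{J^2}c\Big)^{1/2}F_N(0)^{1/2}+CN^{-d}\sum_Z|J| .
\]
By Lemma~\ref{tight} and uniform integrability, the limit superior of the last term vanishes as $K\to\infty$. Letting $N\to\infty$, then $\e\to0$ and then $K\to\infty$, we get $|a\cdot m(J)|\le(\cE(J)\ell)^{1/2}$.
\end{proof}

\subsection{Good subsequences}

\begin{Lemma}\label{seam}
Every infinite subset of $\bbN$ contains a deterministic infinite subset which is a.s.\ good.
\end{Lemma}
\begin{proof}
Fix $L\in\bbN$, $M\ge1$ and $\delta\in(0,1]$. With $r:=\max_{z\in\cN}|z|_\infty$, set
\[
B:=[r,N-L-r)^d\cap\bbZ^d,\qquad\eta(x):=L^{-d}\sum_{h\in\Lambda_L}\one_B(x-h),\qquad\eta_N(x,z):=\eta(x+z).
\]
Then $\eta(x+z)=0$ unless $(x,z)\in E_N$, and $\eta_N=1$ on all but $CLN^{d-1}$ edges of $E_N$. The set $\partial B:=\{(x,z):\nabla\one_B(x,z)\ne0\}$ has at most $CN^{d-1}$ elements, with $C$ independent of $L$. For periodic $v$ with $|v|\le1$, \eqref{parts} gives
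\[
-\sum_{E_N}\eta_NJ\,\nabla v=\sum_{x,z}\nabla\one_B(x,z)\,L^{-d}\sum_{h\in\Lambda_L}J(x+h,z)\,v(x+h)=I_1+I_2+I_3,
\]
where, with $J_L(x,z):=L^{-d}\sum_{h\in\Lambda_L}J(x+h,z)$ and $m_z:=\bbE[J(\cdot,z)]$,
\begin{align*}
I_1&:=\sum_{x,z}\nabla\one_B(x,z)\,v(x)\big(J_L(x,z)-m_z\big),\\
I_2&:=\sum_{x,z}\nabla\one_B(x,z)\,L^{-d}\sum_{h\in\Lambda_L}J(x+h,z)\big(v(x+h)-v(x)\big),\\
I_3&:=\sum_zm_z\sum_{x\in B}\big(v(x-z)-v(x)\big)=-\sum_zm_z\sum_{x\in\Lambda_N\setminus B}\big(v(x-z)-v(x)\big).
\end{align*}
The last equality uses the periodicity of $v$.

Let $V$ be the set of sites of $\Lambda_N$ within distance $R$ of $\bbZ^d\setminus\Lambda_N$. Each increment of $v$ in $I_2$, and in the second expression for $I_3$, is a sum of at most $C_L$ terms $\pm\nabla v$ on edges of $V\times\cN_*$, provided $R=R(L)$ is large. Each edge is used at most $C_L$ times. Therefore
\[
|I_2|+|I_3|\le2\sum_{(x,z)\in\partial B}L^{-d}\sum_{h\in\Lambda_L}\big(|J|\one_{\{|J|>M\}}\big)(x+h,z)+C_LM\sum_{V\times\cN_*}|\nabla v| .
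\]
Also $|I_1|\le\sum_{\partial B}|J_L-m_z|$. Using \eqref{star} and $|V|\le C_LN^{d-1}$, we obtain
\[
\Big|N^{1-d}\sum_{E_N}\eta_NJ\,\nabla v_N\Big|\le X_N+C_{L,M,\delta}\,(Q_N/N)^{1/2},
\]
where $C_{L,M,\delta}$ is deterministic and the random variable $X_N\ge0$ does not depend on $v_N$. By stationarity,
\[
\bbE[X_N]\le\sum_{z\in\cN_*}\Big(C\,\bbE|J_L(0,z)-m_z|+C\,\bbE\big[(|J|\one_{\{|J|>M\}})(0,z)\big]+C_LM\,\bbP(c_{0,z}<\delta)\Big).
\]
Given $k$, choose first $L_k$, then $M_k$ and then $\delta_k$ so that this is at most $2^{-k}$. Next choose $N_k>N_{k-1}$ in the given set with $N_k\ge kL_k$ and $N_k\ge k\,C_{L_k,M_k,\delta_k}^2$. With these parameters $X_{N_k}\to0$ a.s., so $\{N_k\}$ is a.s.\ good by \eqref{T2}.
\end{proof}

\subsection{The full sequence}

\begin{Lemma}\label{full}
The set $\bbN$ is a.s.\ good if $\bbE[1/c_{0,z}]<\infty$ for all $z\in\cN$. The same holds in the setting of Theorem~\ref{t3}.
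\end{Lemma}
\begin{proof}
Let $(v_N)$ be tame. By Proposition~\ref{compact} and Lemma~\ref{limit}, we may assume that $\bar v_N\to v\in H^1(\Lambda)$. It suffices to prove that
\begin{equation}\label{meanzero}
\int_\Lambda Dv=0 .
\end{equation}
Indeed, take $\eta_N(x,z)=\varphi((x+z)/N)$, where $\varphi\in C_c^\infty(\Lambda)$, $0\le\varphi\le1$ and $\varphi=1$ outside a thin neighbourhood of $\partial\Lambda$. By \eqref{meanzero}, the limit in \eqref{pairing} is $-\int_\Lambda(1-\varphi)\,m(J)\cdot Dv$, which is arbitrarily small.

\smallskip
\emph{Integrable inverses.} For $\varphi$ as above and $z\in\cN_*$, periodicity gives
\[
\int_\Lambda\varphi\;z\cdot Dv=\lim_NN^{1-d}\sum_{x\in\Lambda_N}\big(\varphi(x/N)-1\big)\nabla v_N(x,z).
\]
By Cauchy--Schwarz and \eqref{T2}, the absolute value of this limit is at most $C\|1-\varphi\|_{L^2(\Lambda)}\,\bbE[1/(c_{0,z}\wedge1)]^{1/2}$. Letting $\varphi\uparrow1$ gives \eqref{meanzero}.

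\smallskip
\emph{I.i.d.\ conductances.} Choose $t_0\in(0,1]$ with $\bbP(c_{0,e_1}<t_0)\le1/144$, and call an edge open if $c\ge t_0$. Suppose that a planar square of $n\times n$ sites has fewer than $n/2$ edge-disjoint open left--right crossings. By Menger's theorem and planar duality, there is then a self-avoiding dual top--bottom path, of some length $\ell\ge n$, along which at least $\ell/2$ edges are closed. This has probability at most $n\sum_{\ell\ge n}3^\ell2^\ell12^{-\ell}=n2^{1-n}$. The conductances of the torus are i.i.d., so we can slice cubes into squares and apply the Borel--Cantelli lemma. We find that a.s., for each integer $1/\delta\ge2$ and all large $N$, every cube of $\bbT^d_N$ with $n=\lfloor\delta N\rfloor$ sites per side has at least $n^{d-1}/2$ edge-disjoint open crossings in each direction. Each site lies on at most four of these crossings.

We claim that the traces of $v$ on opposite faces agree, which implies \eqref{meanzero}. Extend $v$ periodically, and let $v^\pm$ be its traces on $\{y_1=0\}$ from the sides $\pm y_1>0$. Suppose that $v^+\ne v^-$. Up to exchanging the sides, there are $\alpha<\alpha'$ such that $\Gamma:=\{v^-<\alpha,\ v^+>\alpha'\}\subset[0,1)^{d-1}$ has positive measure. Call $y$ exceptional for $v$ if $y_1<0$ and $v(y)\ge\alpha$, or if $y_1\ge0$ and $v(y)\le\alpha'$.

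Partition $[0,1)^{d-1}$ into cubes $Y'$ of side $\delta$, and put $Y:=[-\delta/2,\delta/2)\times Y'$. Let $\e:=1/144$. As $\delta\to0$, the cubes with $|Y'\setminus\Gamma|\le\e|Y'|$ cover all of $\Gamma$ but a set of vanishing measure. Since $v(y_1,\cdot)\to v^\pm$ in $L^2$ as $y_1\to0^\pm$, the exceptional points of $[-\delta/2,\delta/2)\times\Gamma$ have measure $o(\delta)$. Hence, for small $\delta$, there are at least $|\Gamma|\delta^{1-d}/2$ cubes $Y$ in which the exceptional set has measure at most $2\e|Y|$.

Fix such a cube $Y$, and take a lattice cube with $n=\lfloor\delta N\rfloor$ sites per side inside $NY$. For large $N$ it has at most $3\e n^d$ sites that are exceptional for $v_N$. Each crossing in direction $e_1$ visits at least $n/3$ sites in each half of the cube. So at most $36\e n^{d-1}=n^{d-1}/4$ of our crossings visit only exceptional sites in one of the halves. Along each of the remaining ones, $v_N$ varies by at least $\alpha'-\alpha$. The sum of $|\nabla v_N|$ over the open edges of the cube is thus at least $(\alpha'-\alpha)n^{d-1}/4$. By Cauchy--Schwarz, the sum of $(c\wedge1)(\nabla v_N)^2$ over the cube is at least $c_0n^{d-2}$, with $c_0>0$ independent of $\delta$.

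Adding over the cubes gives $\liminf_NQ_N\ge c_0|\Gamma|/(2\delta)$ for all small $\delta$, which contradicts \eqref{T2}. The other faces are treated in the same way.
\end{proof}

\subsection{Conclusion}\label{concl}
Assume (M) and (P). By Section~\ref{s4} and Lemma~\ref{vitali}, we have $\limsup_NF_{N,a}(0)\le a\cdot Aa$ a.s. Moreover $\Delta_N\to0$ a.s.\ along any deterministic sequence on which, a.s.,
\begin{equation}\label{goal}
\liminf_NF_{N,a}(0)\ge a\cdot Aa\qquad\text{for }a=e_j+e_k,\quad1\le j,k\le d .
\end{equation}
If $A=0$, \eqref{goal} is trivial.

If $A$ is invertible, (S) holds by Lemma~\ref{thomson}. We apply Lemma~\ref{seam} and Proposition~\ref{lower} with $J=J_a$, successively for the finitely many $a$. Every sequence then has a deterministic subsequence on which \eqref{goal} holds a.s. Hence $\Delta_N\to0$ in probability. Since $|F_N(i\omega)|\le\|u_a\|_N^2$, and $\|u_a\|_N^2$ converges in $L^1(\bbP)$, the sequence $(\Delta_N)$ is uniformly integrable. This proves (i).

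If the inverse conductances are integrable, then for each $z_0\in\cN_*$ the constant field $\one_{\{z=z_0\}}$ is a flux with mean $z_0$. So (S) holds, and $A$ is invertible by Lemma~\ref{thomson}. Lemma~\ref{full} and Proposition~\ref{lower} give \eqref{goal} along the full sequence. This proves (ii).\qed

\section{Proof of Theorem~\ref{t3}}\label{s7}

We take for $\Omega$ the product space. Call an edge \emph{strong} if $c>K$. By counting connected subgraphs, we can fix $K$ so large that the strong cluster of a given site has more than $k$ sites with probability at most ${\rm e}^{-k}$, both in $\bbZ^d$ and in every torus. Let $C_x$ be the strong cluster of $x$ in $\bbZ^d$, and $\hat x$ its lexicographically smallest site. The function $g_a(\xi):=a\cdot\hat0$ has all moments, and $g_a(x)=a\cdot(\hat x-x)$. Hence $u_a+\nabla g_a$ vanishes on strong edges, and therefore belongs to $\cH$. So $F(\lambda)<\infty$, and the infimum in \eqref{defF} can be restricted to $g=g_a+h$ with $h\in\cD$ bounded.

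\smallskip
\emph{Upper bound for $\lambda>0$.} Fix such a $g$. Almost surely, for large $N$, all strong clusters of $\bbT^d_N$ and all $C_x$ with $x\in\Lambda_N$ have at most $\log^2N$ sites. In particular the strong clusters of the periodized environment on $\bbZ^d$ are finite and project injectively to the torus.

Let $Z_N\subset\Lambda_N$ be the union of the strong clusters of the torus that contain a site with a coordinate in $\{0,N-1\}$. Then $|Z_N|\le CN^{d-1}\log^2N$. Put $f(x):=g(x)$ on $\Lambda_N\setminus Z_N$. On $Z_N$ put $f(x):=a\cdot(\hat x-x)$, with $\hat x$ computed in the periodized environment. Then $|f|\le C\log^2N$.

On edges with no endpoint in $Z_N$ we have $\nabla f=\nabla g$. On strong edges meeting $Z_N$ we have $u_a+\nabla f=0$. Every other edge meeting $Z_N$ has energy at most $CK\log^4N$. By \eqref{varN} and the ergodic theorem, $\limsup_NF_N(\lambda)\le\lambda\|g\|^2+\|u_a+\nabla g\|^2$. Optimizing in $g$ gives $\limsup_NF_N(\lambda)\le F(\lambda)$.

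\smallskip
\emph{Lower bound for $\lambda>0$.} Let $\Psi_n$ be the functional in \eqref{defF} for the conductances $c\wedge n$, and $g_n$ its minimizer. By monotonicity in $c$, and by \eqref{real} applied to $c\wedge n$, we have $\liminf_NF_N(\lambda)\ge\ell:=\sup_n\Psi_n(g_n)$. The $g_n$ are bounded in $L^2(\bbP)$; let $g$ be a weak limit point. Each $\Psi_k$ is weakly lower semicontinuous and $\Psi_k\le\Psi_n$ for $n\ge k$, so $\Psi_k(g)\le\ell$. Monotone convergence in $k$ gives $F(\lambda)\le\ell$. Thus \eqref{real} holds.

\smallskip
\emph{Zero frequency.} By Lemma~\ref{vitali}, it remains to prove \eqref{goal}. By symmetry $A$ is a multiple of the identity, and we may assume $A\ne0$. Let $b_a$ be the projection of $u_a+\nabla g_a$ onto $(\nabla\cD)^\perp$, and set $J_a:=c\,b_a$. Then
\[
a'\cdot Aa=\la u_{a'}+\nabla g_{a'},b_a\ra,\qquad\cE(J_a)=a\cdot Aa .
\]
We check that $J_a$ is a flux with mean $Aa$.

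Bounded functions supported in $\{\max_{|z|=1}c_{0,z}\le n\}$ belong to $\cD$. Testing $b_a$ against their gradients shows that $J_a$ is a.s.\ divergence free. Along a subsequence, $b_a$ is an a.s.\ limit of fields $u_a+\nabla g$. Hence $b_a(x,z)=\nabla U(x,z)$ for some $U:\bbZ^d\to\bbR$, which depends on $\xi$.

Let $\{x,y\}$ be a strong edge with $U(x)<U(y)$, and sum the divergence of $J_a$ over $\{w\in C_x:U(w)\le U(x)\}$. All currents from this set to the rest of $C_x$ are positive. So $|J_a|$ on $\{x,y\}$ is at most the sum of $|J_a|$ over the edges leaving $C_x$, none of which is strong. Now $J_a\one_{\{c\le K\}}\in L^2(\bbP)$, and H\"older's inequality gives
\[
\|J_a(\cdot,z)\|_{L^{3/2}(\bbP)}\le C\sum_{x\in\bbZ^d}\bbP\big(|C_0|\ge|x|-1\big)^{1/6}<\infty .
\]
Thus $J_a$ is a flux. Since $g_{a'}\in L^3(\bbP)$, stationarity gives $\sum_z\bbE[J_a(\cdot,z)\nabla g_{a'}(\cdot,z)]=0$, and so $m(J_a)=Aa$. In particular (S) holds. Lemma~\ref{full} and Proposition~\ref{lower} now give \eqref{goal}.\qed

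\section{Proof of Theorem~\ref{t4}}\label{s8}

For (i), let $c_{x,x+e_1}:=\beta_{x_2}$, where the $\beta_k$ are i.i.d.\ with the prescribed law. Then $\gamma_{N,1}=0$, and $\sigma^\xi_N(\omega)_{1,1}=2N^{-1}\sum_{k=0}^{N-1}\beta_k\to\infty$.

For (ii) and (iii) we give the construction in $d=2$. For $d\ge3$, let the additional directions act trivially on $\Omega$ and carry conductance $1$. The test functions and fluxes below remain valid, and constant fluxes are available in the new directions. We take $a=e_1$, and write $[t]_n\in[0,n)$ for the residue of $t$ modulo $n$.

\subsection{Proof of (ii)}
The medium has rare vertical walls with sparse holes. For exceptional $N$, periodization places a nearly insulated site behind every hole.

Let $\Omega$ be the set of pairs $\xi=(p,q)$ of $2$-adic integers, with Haar measure and the ergodic action $\tau_x\xi:=\xi+x$. For $k\ge1$ set
\[
\ell_k:=2^{k^2},\qquad M_k:=2^{k}\ell_k^2,\qquad w_k:=\frac1{kM_k},\qquad\e_k:=\frac{\ell_k}{kM_k} .
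\]
Let $k(p)$ be the largest $k$ with $p\equiv1$ mod $M_k$, and $l(q)$ the largest $k$ with $\ell_k\mid q$. They are set to $0$ if there is no such $k$, and they are a.s.\ finite. Consider a site $x$ with $\tau_x\xi=(p,q)$.
\begin{itemize}
\item If $4\mid p$ and $q$ is even, $x$ is a \emph{trap}, and its four edges have conductance $\e_{l(q)}$.
\item If $k=k(p)\ge1$ and $\ell_k\nmid q$, the edge $\{x,x+e_1\}$ is a \emph{wall edge}, of conductance $w_k$.
\end{itemize}
All other edges have conductance $1$. The rules are consistent, because no two traps are adjacent and wall edges join columns with $p\equiv1$ and $p\equiv2$ mod $4$. For $0<s<1$,
\[
\bbE[c_{0,e_j}^{-s}]\le1+C\sum_k\big(\ell_k^{-1}\e_k^{-s}+M_k^{-1}w_k^{-s}\big)<\infty .
\]

Define $\chi(p,q):=-[q]_{\ell_{k(p)}}$ if $k(p)\ge1$, and $\chi(p,q):=-[q+1]_2$ otherwise. Then $\chi\in L^2(\bbP)$, since $\sum_k\ell_k^2/M_k<\infty$. The field
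\[
J(\xi,e_1):=1+\chi(p,q)-\chi(p,q-1),\qquad J(\xi,e_2):=\chi(p-1,q)-\chi(p,q)
\]
is divergence free. It vanishes on wall edges and on the edges of traps. So it is a flux, with mean $e_1$. The unit current along the columns with $p\equiv1$ mod $4$ is a flux with mean $e_2/4$. By Lemma~\ref{thomson}, $A$ is invertible.

Now let $\xi=(p,q)$ with $4\mid p$, an event of probability $1/4$, and take any $k>l(q)$. Choose $N\in(M_k,2M_k]$ with $p+N-1\equiv1$ mod $M_k$. Let $Y:=\{0\le y<N:\ell_k\mid q+y\}$, so that $0\notin Y$ and $|Y|\le2M_k/\ell_k$. For $y\in Y$, the site $(0,y)$ is a trap whose edges have conductance at most $\e_k$. For $y\notin Y$, the edge from $(N-1,y)$ to $(N,y)$ has conductance at most $w_k$.

Let $f$ be the periodic function equal to $-x_1-N\one_{\{x_1=0,\,x_2\in Y\}}$ on $\Lambda_N$. Then $u_a+\nabla f=0$ on $E_N$, except on the wall edges just mentioned and on three edges at each of these traps. On those edges $|u_a+\nabla f|=N$. By \eqref{varN},
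\[
F_N(0)\le Nw_k+3|Y|\e_k\le8/k .
\]
Since $k$ is arbitrarily large, (ii) follows.

\subsection{Proof of (iii)}
Here the medium consists of parallel channels of irrational slope. For suitable $N$, periodization joins them into helices with dead ends.

Fix an irrational $\alpha\in(0,1)$, and let $s(x):=x_2-\alpha x_1$ and $H_k:=2^{k+4}$. Let $\Omega$ be the closure of the diagonal image of $\bbR$ in $\prod_{k\ge1}\bbR/H_k^2\bbZ$, with Haar measure. Put $\tau_x\xi:=\xi+s(x)$. This action is ergodic because $s(\bbZ^2)$ is dense in $\bbR$. As $\alpha$ is irrational, we can choose increasing multiples $N_k$ of $H_k^2$ with $\dist(\alpha N_k-H_k,H_k^2\bbZ)\le1$. Define
\[
\mathcal W_k:=\big\{\xi:\ \dist(\xi_k,H_k\bbZ)\le2\ \text{ or }\ \dist(\xi_k,H_k^2\bbZ)\le H_k+2\big\}.
\]
The set $\bigcup_{|t|\le1}(\mathcal W_k+t)$ has probability at most $9/H_k$, and $\sum_k9/H_k<1$. Hence a.s.\ $\xi$ lies in finitely many $\mathcal W_k$, and the event
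\[
\mathcal G:=\{\xi:\ \xi+t\notin\mathcal W_k\text{ for all }k\text{ and all }|t|\le1\}
\]
has positive probability. Let $c_{0,e_1}(\xi)=c_{0,e_2}(\xi)$ be the minimum of $1$ and of the numbers $(kH_k^2N_k^2)^{-1}$ over those $k$ for which $\xi\in\mathcal W_k$.

With $\psi(x):=\int_0^{s(x)}\one_{\mathcal G}(\xi+t)\,\rmd t$, set
\[
J(x,e_1):=\psi(x)-\psi(x-e_2),\qquad J(x,e_2):=\psi(x-e_1)-\psi(x).
\]
This field is stationary, bounded and divergence free, and it is carried by edges of conductance $1$. Its mean is $\bbP(\mathcal G)(1,\alpha)$. So $A_{1,1}>0$ by Lemma~\ref{thomson}.

Fix $k$, and write $H=H_k$, $N=N_k$, $t(x):=\xi_k+s(x)$ and $n(x):=\lfloor[t(x)]_{H^2}/H\rfloor$. Put $U(x):=-Nn(x)$ on $\Lambda_N$, and extend $U$ so that $f(x):=U(x)-x_1$ is periodic. Then $u_a+\nabla f=\nabla U$.

Let $(x,z)\in E_N$ with $\tau_x\xi\notin\mathcal W_k$, so that $\dist(t(x),H\bbZ)>2$ and $n(x)\le H-2$. We claim that $\nabla U(x,z)=0$. Let $x'\in\Lambda_N$ be congruent to $x+z$.
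\begin{itemize}
\item If $x'=x+z$ or $x'=x+z-Ne_2$, then $t(x')$ is within distance $1$ of $t(x)$ modulo $H^2$. So $n(x')=n(x)$ and $U(x+z)=U(x')=U(x)$.
\item If $x'=x+z-Ne_1$, then $t(x')$ is within distance $2$ of $t(x)+H$ modulo $H^2$. So $n(x')=n(x)+1$ and $U(x+z)=U(x')+N=U(x)$.
\end{itemize}
On the remaining edges $|\nabla U|\le HN$ and $c\le(kH^2N^2)^{-1}$. By \eqref{varN}, $F_{N_k}(0)\le2/k$. This proves (iii).\qed

\appendix
\section{Proof of Lemma~\ref{allard}}\label{app}

We follow the singular-integral argument of \cite{Al,DR}. Taking the divergence of the hypothesis, we get
\[
W_n=(1-\Delta)^{-1}W_n-\sum_j\partial_j(1-\Delta)^{-1}G_n^j-\sum_{j,k}\partial_j\partial_k(1-\Delta)^{-1}(\Phi^j_n)_k .
\]
The operators $(1-\Delta)^{-1}$ and $\partial_j(1-\Delta)^{-1}$ are convolutions with integrable kernels. By the Kolmogorov--Riesz criterion, the first two terms are relatively compact in $L^1_{\rm loc}$.

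The Mihlin--H\"ormander theorem \cite[Theorem~6.2.7]{G} states that a Fourier multiplier $m$ with $|\partial^\beta m(\zeta)|\le C_\beta|\zeta|^{-|\beta|}$ for all $\beta$ maps $L^1$ boundedly into weak $L^1$. It applies to $\zeta_j\zeta_k/(1+|\zeta|^2)$, so the last term tends to zero in measure. Thus every subsequence of $(W_n)$ has a further subsequence converging locally in measure. The $W_n$ are bounded and supported in a fixed bounded set, so this convergence holds in $L^1$.\qed

\end{document}
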